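\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Meanfield Limit for\\ Load Balancing Under Compatibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rutten and Mukherjee proved that the JSQ($d$) policy on a proportionally sparse compatibility graph has the same meanfield limit as on the complete bipartite graph. Their theorem covers finite time intervals and, under a subcriticality condition, the steady state. We give a short, self-contained proof in which both conclusions follow from one deterministic inequality for the $\ell_1$-norm with the bounded weights $1-(2d)^{-i}$. Dropping a nonnegative term from the inequality gives the process-level limit. Taking its expectation in stationarity gives the steady-state limit, with an explicit error bound. The proof needs no coupling of queueing systems, no tightness argument, and no earlier result on the fully flexible system.
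\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Under the JSQ($d$) policy, a task inspects $d$ random servers and joins the least loaded one. Suppose that there are $N$ servers, that the load per server is $\lambda<1$, and that every task may use every server. As $N\to\infty$, the fraction of servers holding at least $i$ tasks then follows a system of ODEs, and its steady-state value tends to $\lambda^{(d^i-1)/(d-1)}$ \cite{VDK96, Mitzenmacher01}.

In a data center, a task can often use only the servers that store its data. Rutten and Mukherjee~\cite{RM23} model this restriction by a bipartite graph. Their main theorem says that both limits survive under two conditions on the graph, \emph{proportional sparsity} and \emph{subcriticality}.

Their proof (Section~4 and six appendices of \cite{RM23}) has many stages. It shows that most dispatchers see nearly the global queue length distribution, couples the system to a fully flexible one, bounds the number of mismatches, and invokes the classical process-level limit. For the steady state, it derives moment bounds from a family of Lyapunov functions and turns them, through a linear program, into tightness in an exponentially weighted space. It then adapts Mitzenmacher's global stability theorem to that space and interchanges limits. The purpose of this paper is to reach the same theorem directly.

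\subsection{Our contributions}

Write the meanfield ODEs as $\dot y=F(y)$. The proof rests on two observations.\\

\noindent
\textbf{(1) The occupancy process nearly solves the ODEs.}
A task joins a queue of length at least $i$ exactly when its whole sample lies in the set of such queues. Proportional sparsity says that the sample lies in a set $U$ with probability close to $(|U|/N)^d$, uniformly in $U$. Hence the occupancy process $q$ has nearly the meanfield drift in every state, and the residual $R_T=\sup_{t\le T}\|q(t)-q(0)-\int_0^tF(q)\|_1$ is small.\\

\noindent
\textbf{(2) One inequality gives both limits.}
Let $\Psi$ and $D$ be the weighted $\ell_1$-norms with weights $1-(2d)^{-i}$ and $(2d)^{-i}$, respectively. A summation by parts shows that, for any path $q$ and any solution $y$,
\begin{equation}\label{eq:intro}
\Psi\big(q(t)-y(t)\big)+\int_0^t D\big(q(s)-y(s)\big)\diff s\le \Psi\big(q(0)-y(0)\big)+C_TR_T,\qquad t\le T.
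\end{equation}
Since $\Psi$ is equivalent to the $\ell_1$-norm, dropping the integral gives the process-level limit. If $q$ is stationary and $y$ is the fixed point, then the two $\Psi$-terms cancel in expectation, and what remains is the steady-state limit.\\

The only outside tools are Dynkin's martingale, Doob's $L^2$ inequality, Foster's criterion, and the Picard--Lindel\"of theorem.

\subsection{Related works}

The model, the two conditions, and the theorem are those of \cite{RM23}. From its Appendix~H we also borrow the bound \eqref{eq:load} and the Lyapunov function used for ergodicity, and we prove both steps again below. Stability conditions of this kind go back to Foss and Chernova~\cite{FC98} and Bramson~\cite{Bramson11}.

We know of no shorter proof in the later literature. Zhao, Mukherjee, and Wu~\cite{ZMW22} treat heterogeneous servers, again through a coupling and an interchange of limits. Rutten and Mukherjee~\cite{RM24} treat spatial graphs through a monotone coupling and a mixing-time bound. They assume that uniform random routing puts asymptotically the same load on every server, which is not assumed here.

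Comparing a Markov process with an ODE through its martingale decomposition is Kurtz's method~\cite{Kurtz70}. For direct comparisons on graphs in other settings, see Goldsztajn, Borst, and van Leeuwaarden~\cite{GBL23} and Allmeier and Gast~\cite{AG24}. Weighted $\ell_1$ Lyapunov functions for the JSQ($d$) equations are due to Mitzenmacher~\cite{Mitzenmacher01}, whose weights grow geometrically. The underlying sign computation is also familiar from the $\ell_1$-contraction of monotone difference schemes~\cite{CM80}.

The closest precursor of our steady-state argument is the work of Ying~\cite{Ying16} on the fully flexible system with $d=2$. He avoids the interchange of limits by applying Stein's method and perturbation estimates to a finite truncation of the ODEs. To prove exponential stability of the truncation, he uses bounded weights whose first few increments decay geometrically. We let the increments decay geometrically at all levels and give up exponential stability. In return, one estimate compares any two trajectories in $\ell_1$ and tolerates errors that are small only in $\ell_1$.

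\subsection{Notation and organization}

Section~\ref{sec:model} sets up the model, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proofs} proves it. One elementary lemma about sampling, marked $(\bigstar)$, is proved in the appendix. Numbered references to \cite{RM23} follow its arXiv version.

We write $\|x\|_1=\sum_{i\ge1}|x_i|$ and
\[
\cY:=\{x\in\ell_1 : 1\ge x_1\ge x_2\ge\dots\ge0\},
\]
which is a closed subset of $\ell_1$.

\section{Model description}\label{sec:model}

Fix $\lambda\in(0,1)$ and an integer $d\ge2$. Let $G_N$ be a connected bipartite graph between a set $V_N$ of $N$ servers and a set $W_N$ of $M=M(N)$ dispatchers. Let $\cN_w\subseteq V_N$ be the neighborhood of $w\in W_N$, and put $d_w:=\min(d,|\cN_w|)$. Nothing is assumed about the growth of $M(N)$.

Tasks arrive in a Poisson stream of rate $\lambda N$. Each task picks a uniform dispatcher $w$, and then a uniform subset $S\subseteq\cN_w$ of size $d_w$, called its \emph{sample}. It joins a shortest queue in $S$, with ties broken at random. Each server has an infinite buffer, and service times are independent and exponential with mean one. The vector of queue lengths is a Markov process on $\{0,1,\dots\}^{V_N}$, whose generator we denote by $L$.

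In a given state, let $\cQ_i$ be the set of servers holding at least $i$ tasks. Define
\[
h(U):=\pro(S\subseteq U)\quad\text{for }U\subseteq V_N,\qquad q_i:=\frac{|\cQ_i|}{N},\qquad a_i:=h(\cQ_i).
\]
Then $q_0=a_0=1$, and in each state $q_i=a_i=0$ for all large $i$. The \emph{occupancy} $q=(q_i)_{i\ge1}$ lies in $\cY$, and $N\|q\|_1$ is the number of tasks in the system. We write $q^N(t)$ for the occupancy at time $t$ and $q^N(\infty)$ for the occupancy in steady state.

An arriving task joins a queue of length at least $i$ with probability $a_i$. Each transition therefore changes one coordinate of $q$, as follows:
\begin{equation}\label{eq:rates}
q_i\to q_i+\tfrac1N\ \text{ at rate }\lambda N(a_{i-1}-a_i),\qquad
q_i\to q_i-\tfrac1N\ \text{ at rate }N(q_i-q_{i+1}).
\end{equation}
The total rate is at most $2N$, and
\begin{equation}\label{eq:gen}
Lq_i=\lambda(a_{i-1}-a_i)-(q_i-q_{i+1}),\qquad i\ge1.
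\end{equation}

\section{Main results}\label{sec:main}

We first recall the two conditions of \cite{RM23}.\\

\noindent
\textbf{Proportional sparsity.}
For $U\subseteq V_N$, let $\mu(U):=|U|/N$ and $\mu_w(U):=|\cN_w\cap U|/|\cN_w|$. The first condition asks that these proportions nearly agree for most dispatchers.

\begin{definition}
The sequence $\{G_N\}_{N\ge1}$ is proportionally sparse if, for every $\varepsilon>0$,
\[
\lim_{N\to\infty}\ \max_{U\subseteq V_N}\frac1M\big|\{w\in W_N:|\mu_w(U)-\mu(U)|\ge\varepsilon\}\big|=0.
\]
\end{definition}

\noindent
\textbf{Subcriticality condition.}
The second condition asks for a rule that picks a server from the sample without looking at the queues and spreads the load almost evenly.

\begin{definition}\label{def:sub}
The sequence $\{G_N\}_{N\ge1}$ is subcritical if, for all $N$, $w\in W_N$, and nonempty $U\subseteq V_N$, one can choose a probability distribution $\gamma_w^U$ supported on $U$ so that $\limsup_{N\to\infty}\kappa_N\le1$, where
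\[
\kappa_N:=\max_{v\in V_N}\frac NM\sum_{w\in W_N}\binom{|\cN_w|}{d_w}^{-1}\sum_{U\subseteq\cN_w,\ |U|=d_w}\gamma_w^U(v).
\]
\end{definition}

\begin{theorem}[{Rutten and Mukherjee \cite[Theorem 3.4]{RM23}}]\label{th:main}
Suppose that $\{G_N\}_{N\ge1}$ is proportionally sparse.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item Let $q^*(0)\in\cY$ and suppose that $\|q^N(0)-q^*(0)\|_1\to0$ in probability. Then the system
\begin{equation}\label{eq:ode}
\dot q_i^*=\lambda\big((q_{i-1}^*)^d-(q_i^*)^d\big)-(q_i^*-q_{i+1}^*),\qquad i\ge1,\qquad q_0^*\equiv1,
\end{equation}
has a unique $\cY$-valued solution starting from $q^*(0)$, and for every $T>0$,
\[
\sup_{t\le T}\|q^N(t)-q^*(t)\|_1\to0\quad\text{in probability}.
\]
In particular, $q^N$ converges weakly to $q^*$ in the Skorohod-$J_1$ topology.
\item Suppose that $\{G_N\}_{N\ge1}$ is also subcritical. Then the Markov process is ergodic whenever $\lambda\kappa_N<1$, and hence for all large $N$. With $\pi_i:=\lambda^{(d^i-1)/(d-1)}$,
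\[
\E\sum_{i\ge1}r^i\,|q_i^N(\infty)-\pi_i|\to0\qquad\text{for every }r\in[1,1/\lambda).
\]
In particular, $q^N(\infty)$ converges weakly to $\pi$ in $\ell_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement corrects two slips in the arXiv version of \cite{RM23}. First, the exponent is printed there as $(d^i-d)/(d-1)$. This would give $\pi_1=1$, whereas $\E q_1^N(\infty)=\lambda$ by \eqref{eq:balance} below. Second, ergodicity is stated there for each $N$, while \cite[Theorem~4.8]{RM23} proves it for large $N$. The restriction is necessary, because both conditions are unaffected by changing a single graph. For one $N>2/\lambda$, take two dispatchers, the first joined to all servers and the second to only one. That server is overloaded.
\end{remark}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:residual} shows that $q^N$ nearly solves \eqref{eq:ode}. Section~\ref{sec:stability} proves ergodicity and a tail bound. Section~\ref{sec:global} proves the inequality \eqref{eq:intro}, and Section~\ref{sec:final} applies it twice.

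We first extend the right-hand side of \eqref{eq:ode} to all of $\ell_1$. Let $f(u):=\lambda\min(u^+,1)^d$ for $u\in\mathbb R$, which is nondecreasing and $d$-Lipschitz. For $x\in\ell_1$, with the convention $x_0=1$, set
\[
F_i(x):=f(x_{i-1})-f(x_i)-(x_i-x_{i+1}),\qquad i\ge1.
\]
Then $F:\ell_1\to\ell_1$ is $(2d+2)$-Lipschitz. By telescoping,
\begin{equation}\label{eq:Ftail}
\sum_{i>K}|F_i(x)|\le f(x_K)+x_{K+1}\le2x_K\qquad\text{for }x\in\cY,\ K\ge0.
\end{equation}
The \emph{residual} of a c\`adl\`ag path $q:[0,T]\to\ell_1$ is
\[
R_T(q):=\sup_{t\le T}\Big\|q(t)-q(0)-\int_0^tF(q(s))\diff s\Big\|_1.
\]

\subsection{Process-level approximation}\label{sec:residual}

Proportional sparsity is used only through the following lemma.

\begin{lemma}[$\bigstar$]\label{lem:sample}
Let $\eta_N:=\max_{U\subseteq V_N}|h(U)-\mu(U)^d|$. If $\{G_N\}_{N\ge1}$ is proportionally sparse, then $\eta_N\to0$.
\end{lemma}

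Taking $U=\cQ_i$ shows that $|a_i-q_i^d|\le\eta_N$ for every $i$ and in every state.

\begin{proposition}\label{prop:residual}
For any initial distribution, any $T>0$, and any integer $K\ge1$,
\[
\E R_T(q^N)\le3K\big(\eta_NT+\sqrt{T/N}\big)+4\int_0^T\E q_K^N(s)\diff s.
\]
\end{proposition}

\begin{proof}
Write $q=q^N$ and $Z(t):=q(t)-q(0)-\int_0^tF(q(s))\diff s$.

First let $i\le K$. Dynkin's martingale $m_i(t):=q_i(t)-q_i(0)-\int_0^tLq_i(s)\diff s$ has jumps of size $1/N$ at rate at most $2N$, so $\E m_i(T)^2\le2T/N$. By \eqref{eq:gen}, $|Lq_i-F_i(q)|\le2\eta_N$. Doob's inequality $\E\sup_{t\le T}m_i(t)^2\le4\E m_i(T)^2$ now gives
\[
\E\sup_{t\le T}|Z_i(t)|\le2\eta_NT+3\sqrt{T/N}.
\]

For the other coordinates we simply count jumps. By \eqref{eq:rates}, the coordinates $i>K$ jump at total rate $N(\lambda a_K+q_{K+1})\le N(\eta_N+2q_K)$, and each jump has size $1/N$. Bounding the integral term of $Z$ by \eqref{eq:Ftail}, we get
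\[
\E\sup_{t\le T}\sum_{i>K}|Z_i(t)|\le\int_0^T\big(\eta_N+4\E q_K(s)\big)\diff s.
\]
Adding these bounds proves the proposition.
\end{proof}

\subsection{Stability and tail bounds}\label{sec:stability}

\begin{lemma}\label{lem:stability}
If $\lambda\kappa_N\le\rho<1$, then the Markov process is ergodic and $\E q_i^N(\infty)\le\rho^i$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Draw $w$ and $S$ as for an arriving task, and then draw a server from $\gamma_w^S$. By Definition~\ref{def:sub}, each server is drawn with probability at most $\kappa_N/N$. If $S\subseteq U$, then the drawn server lies in $U$. Hence $h(U)\le\kappa_N\mu(U)$, and so
\begin{equation}\label{eq:load}
\lambda a_i\le\rho\,q_i,\qquad i\ge0.
\end{equation}

The process is irreducible. Indeed, each server belongs to a possible sample, and enough arrivals with that sample raise all its queues above any given level. Departures can then produce any prescribed state. For $H:=\sum_{i\ge1}iq_i$, equations \eqref{eq:gen} and \eqref{eq:load} give
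\[
LH=\lambda\sum_{i\ge0}a_i-\sum_{i\ge1}q_i\le\lambda-(1-\rho)\|q\|_1,
\]
where all sums have finitely many nonzero terms. Thus the jump rates are bounded, $H\ge0$, $LH$ is bounded above, and $LH\le-1$ outside a finite set of states. By Foster's criterion~\cite{Foster53}, applied to the uniformized chain, these properties imply that an irreducible process is ergodic.

Since $q_i$ is bounded, $\E[Lq_i]=0$ in steady state. By \eqref{eq:gen}, this says that $\E[\lambda a_{i-1}-q_i]$ is the same for all $i\ge1$. It tends to zero as $i\to\infty$ by bounded convergence, so it is zero. Therefore
\begin{equation}\label{eq:balance}
\E q_i=\lambda\,\E a_{i-1}\le\rho\,\E q_{i-1},\qquad i\ge1,
\end{equation}
and the tail bound follows from $q_0=1$.
\end{proof}

\subsection{Global stability under perturbations}\label{sec:global}

Put $\theta:=1/(2d)$ and define two norms on $\ell_1$ by
\[
\Psi(e):=\sum_{i\ge1}(1-\theta^i)|e_i|,\qquad D(e):=\sum_{i\ge1}\theta^i|e_i|.
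\]
Both are at most $\|e\|_1$, and $\Psi(e)\ge\frac34\|e\|_1$.

\begin{proposition}\label{prop:key}
Let $y$ solve $\dot y=F(y)$ in $\ell_1$, let $q:[0,T]\to\ell_1$ be any c\`adl\`ag path, and let $C_T:=1+(2d+3)T$. Then, for all $t\le T$,
\[
\Psi\big(q(t)-y(t)\big)+\int_0^tD\big(q(s)-y(s)\big)\diff s\le\Psi\big(q(0)-y(0)\big)+C_TR_T(q).
\]
\end{proposition}

\begin{proof}
Write $R=R_T(q)$ and $x(t):=q(0)+\int_0^tF(q(s))\diff s$, so that $\|q-x\|_1\le R$ on $[0,T]$. Define
\[
e:=x-y,\qquad g_i:=f(x_i)-f(y_i),\qquad b:=F(q)-F(x).
\]
Then $g_0=0$ and $\|b\|_1\le(2d+2)R$. Each $e_i$ is absolutely continuous, with
\[
\dot e_i=g_{i-1}-g_i-e_i+e_{i+1}+b_i\quad\text{almost everywhere}.
\]
Since $f$ is nondecreasing and $d$-Lipschitz, $\sgn(e_i)g_i=|g_i|\le d|e_i|$. Hence, almost everywhere,
\begin{equation}\label{eq:abs}
\frac{\diff}{\diff t}|e_i|=\sgn(e_i)\,\dot e_i\le|g_{i-1}|-|g_i|-|e_i|+|e_{i+1}|+|b_i|.
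\end{equation}
The weights $\omega_i:=1-\theta^i$ satisfy $\omega_0=0$ and $\omega_{i+1}-\omega_i=(1-\theta)\theta^i$. Summation by parts gives
\begin{align*}
\sum_{i\ge1}\omega_i\big(|g_{i-1}|-|g_i|-|e_i|+|e_{i+1}|\big)
&=\sum_{i\ge1}\big((\omega_{i+1}-\omega_i)|g_i|-(\omega_i-\omega_{i-1})|e_i|\big)\\
&=(1-\theta)\sum_{i\ge1}\theta^i\big(|g_i|-2d|e_i|\big)\le-D(e),
\end{align*}
because $|g_i|\le d|e_i|$ and $(1-\theta)d\ge1$. Now integrate \eqref{eq:abs} over $[0,t]$, multiply by $\omega_i$, and sum over $i$. Fubini's theorem applies since $e$, $g$, and $b$ are bounded in $\ell_1$ on $[0,T]$. We obtain
\[
\Psi(e(t))+\int_0^tD(e(s))\diff s\le\Psi(e(0))+(2d+2)TR.
\]
Finally, $e(0)=q(0)-y(0)$, and replacing $e$ by $q-y$ increases the left-hand side by at most $(1+T)R$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:final}

\begin{proof}[Proof of part (i)]
Since $F$ is globally Lipschitz on the Banach space $\ell_1$, the Picard--Lindel\"of theorem gives a unique solution $q^*:[0,\infty)\to\ell_1$ of $\dot y=F(y)$ starting from $q^*(0)$.

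Let $B:=\|q^*(0)\|_1+1$. By conditioning the initial state on an event whose probability tends to one, we may assume that $\|q^N(0)\|_1\le B$. The expected number of arrivals in $[0,T]$ is at most $NT$, so
\[
K\,\E q_K^N(s)\le\E\|q^N(s)\|_1\le B+T,\qquad s\le T.
\]
By Lemma~\ref{lem:sample} and Proposition~\ref{prop:residual}, $\limsup_N\E R_T(q^N)\le4T(B+T)/K$ for every $K$. Hence $\E R_T(q^N)\to0$. Proposition~\ref{prop:key}, with the integral dropped, gives
\[
\tfrac34\sup_{t\le T}\|q^N(t)-q^*(t)\|_1\le\|q^N(0)-q^*(0)\|_1+C_TR_T(q^N)\to0\quad\text{in probability}.
\]

Since $\cY$ is closed and contains $q^N(t)$, it contains $q^*(t)$. Thus $q^*$ solves \eqref{eq:ode}. Conversely, any $\cY$-valued coordinatewise solution of \eqref{eq:ode} is Lipschitz as an $\ell_1$-valued path, by \eqref{eq:Ftail} with $K=0$. It therefore solves $\dot y=F(y)$ in $\ell_1$, which proves uniqueness.
\end{proof}

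\begin{proof}[Proof of part (ii)]
Ergodicity is Lemma~\ref{lem:stability}. Fix $\rho\in(\lambda,1/r)$, and let $N$ be large enough that $\lambda\kappa_N\le\rho$. Since $\pi_0=1$ and $\pi_i=\lambda\pi_{i-1}^d\le\lambda^i$, we have $\pi\in\cY$ and $F(\pi)=0$.

Start the system in steady state, apply Proposition~\ref{prop:key} with $y\equiv\pi$ and $t=T=1$, and take expectations. The two $\Psi$-terms have the same expectation, which is finite by Lemma~\ref{lem:stability}, so they cancel. By Proposition~\ref{prop:residual} and Lemma~\ref{lem:stability}, for every $K\ge1$,
\begin{equation}\label{eq:rate}
\E D\big(q^N(\infty)-\pi\big)\le C_1\,\E R_1(q^N)\le(2d+4)\Big(3K\big(\eta_N+N^{-1/2}\big)+4\rho^K\Big).
\end{equation}
Letting $N\to\infty$ and then $K\to\infty$ shows that $\E|q_i^N(\infty)-\pi_i|\to0$ for each $i$. Since $r^i\,\E|q_i^N(\infty)-\pi_i|\le2(r\rho)^i$ and $r\rho<1$, dominated convergence finishes the proof.
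\end{proof}

\begin{remark}[Rate of convergence]
Let $\varepsilon_N:=\eta_N+N^{-1/2}$. Choosing $K=\lceil\ln\varepsilon_N/\ln\rho\rceil$ in \eqref{eq:rate} gives $\E|q_i^N(\infty)-\pi_i|=O(\varepsilon_N\ln(1/\varepsilon_N))$ for each fixed $i$.
\end{remark}

\section{Conclusion}

Both halves of the theorem of Rutten and Mukherjee follow from Proposition~\ref{prop:key}. The graph enters only through two facts about the sample, namely $h(U)=\mu(U)^d+o(1)$ and $h(U)\le(1+o(1))\mu(U)$, both uniformly in $U$. We have not revisited the other results of \cite{RM23}, which are the random graph constructions and the process-level limit for general Lipschitz policies.

\appendix
\section{Proof of Lemma \ref{lem:sample}}

\begin{proof}
Since $|\mu_w(U)-\mu(U)|\le1$, proportional sparsity implies that
\[
\delta_N:=\max_{U\subseteq V_N}\frac1M\sum_{w\in W_N}|\mu_w(U)-\mu(U)|\to0.
\]
Fix $w$ and draw $d$ servers from $\cN_w$ independently and uniformly. They all lie in $U$ with probability $\mu_w(U)^d$. A repetition occurs with probability at most $\binom d2/|\cN_w|$, and given that none occurs, the drawn set has the law of the sample at $w$. Therefore
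\[
\big|\pro(S\subseteq U\mid w)-\mu_w(U)^d\big|\le\binom d2\frac1{|\cN_w|}.
\]
This also holds when $|\cN_w|<d$, since the right-hand side is then at least one. Averaging over $w$ and using that $u\mapsto u^d$ is $d$-Lipschitz on $[0,1]$, we get
\[
\eta_N\le d\,\delta_N+\binom d2\frac1M\sum_{w\in W_N}\frac1{|\cN_w|}.
\]

To bound the last average, let $U$ contain each server independently with probability $1/2$. Then $\mu_w(U)-\mu(U)=\sum_{v\in U}c_v$, where $c_v:=\mathbf 1\{v\in\cN_w\}/|\cN_w|-1/N$. Since $\sum_{v\in V_N}c_v=0$,
\[
\E|\mu_w(U)-\mu(U)|\ge\E\big(\mu_w(U)-\mu(U)\big)^2=\frac14\sum_{v\in V_N}c_v^2=\frac14\Big(\frac1{|\cN_w|}-\frac1N\Big).
\]
Averaging over $w$ gives $\frac1M\sum_w1/|\cN_w|\le4\delta_N+1/N$. Hence $\eta_N\le2d^2(\delta_N+1/N)\to0$.
\end{proof}

\end{document}
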